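\documentclass[aps,prd,amsmath,amssymb,eqsecnum,nofootinbib]{revtex4}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Global nonlinear stability of the Baumgarte-Shapiro-Shibata-Nakamura formulation in spherical symmetry with constraint preserving boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the spherically symmetric Baumgarte-Shapiro-Shibata-Nakamura (BSSN) equations, coupled to a massless scalar field and posed on a ball with constraint preserving boundary conditions, have a unique global solution for all compatible initial data close to flat space. The slicing is of Bona-Mass\'o type and the shift is either zero or a damped Gamma-driver, which includes the moving puncture gauge. The data need not satisfy the constraints: their violation remains bounded for all time by a fixed multiple of its initial value, and the solution converges exponentially to a static one, which is flat when the constraints hold. The boundary conditions are those of Alcubierre and Torres, with a lower order correction that removes the reflection of linear constraint waves and with a Dirichlet condition for the shift. For vanishing shift, data of size $\eps$ settle down by a factor of order $\eps$ per crossing time. If in addition the constraints hold and the boundary conditions are written with the areal radius, the convergence is doubly exponential.
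\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

The Baumgarte-Shapiro-Shibata-Nakamura (BSSN) formulation~\cite{SN,BS} is one of the standard tools of numerical relativity. It is a free evolution scheme: the constraints hold initially only up to some error, and they are never imposed again. Simulations take place on a finite domain and often last for many light crossing times. One would therefore like to know that the initial-boundary value problem (IBVP) has a solution for all time, that this solution settles down, and that a small violation of the constraints stays small.

Most of what is known about the IBVP concerns short times (see~\cite{ST} for a review). Nonlinear local well-posedness with constraint preserving boundary conditions was obtained for a tetrad formulation by Friedrich and Nagy~\cite{FN}, and later for the harmonic formulation~\cite{KRSW}. For BSSN, Beyer and Sarbach~\cite{BeS} found a locally well-posed problem whose boundary conditions do not preserve the constraints, and constraint preserving conditions were proposed in~\cite{GM}. N\'u\~nez and Sarbach~\cite{NS} gave such conditions for a dynamical shift, and proved well-posedness after linearizing about flat space. Related formulations have been analyzed with frozen coefficients or in the linear approximation~\cite{HR,SAL}. A global existence result has appeared recently~\cite{Su}, but it concerns solutions of the constraints on compact manifolds of negative type, which is a different setting from the truncation of an isolated system.

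In spherical symmetry, constraint preserving conditions were implemented for other formulations in~\cite{CLT,RHB}, and for BSSN by Alcubierre and Torres~\cite{AT}, whose work is the closest to ours. Assuming a prescribed shift that vanishes at the boundary, they impose outgoing wave conditions on the lapse and the scalar field, and they set the incoming constraint eigenfield to zero. Their evidence for long term stability is numerical. They observe that constraint violations are partly reflected, and they leave the Gamma-driver shift open.

Here we prove long term stability for the full nonlinear equations with small data, we allow the data to violate the constraints, and we include the Gamma-driver. We also correct the constraint boundary condition so that it reflects nothing at the linear level. To our knowledge, no nonlinear result that is global in time has been published for BSSN with an artificial boundary.

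The proof uses a change of variables that turns the BSSN system, origin included, into a set of transport equations. Several of its ingredients come from elsewhere. Evolving the derivative of $ru$ for a spherical wave $u$ goes back at least to Christodoulou~\cite{Chr}. Auxiliary boundary variables have been used to build absorbing conditions in~\cite{NB,RBSP}, and the Dirichlet condition for the shift is that of~\cite{NS}. Exponentially weighted energies are standard in boundary control~\cite{CBA}, where it is also known that a perturbation of size $\eps$ of a system with finite extinction time can be shown to decay at a rate of order $\ln(1/\eps)$~\cite{GPR}.

The equations are presented in Section~\ref{sec:BSSN} and brought to characteristic form in Section~\ref{sec:characteristic}. Sections~\ref{sec:gauge} and~\ref{sec:constraints} give the boundary conditions. The stability theorem is stated and proved in Section~\ref{sec:stability}, and Section~\ref{sec:conclusions} contains our conclusions. Two appendices deal with the constraint subsystem and with the origin.

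\section{BSSN in spherical symmetry}
\label{sec:BSSN}

\subsection{Evolution equations and constraints}

We use the covariant Lagrangian form of BSSN~\cite{Brown,AM}, with spatial metric
\begin{equation}
dl^2=e^{4\phi}\left(a\,dr^2+r^2b\,d\Omega^2\right), \qquad ab^2=1 ,
\end{equation}
and we choose units in which the boundary is at $r=1$. The lapse is $\alpha$, the radial shift is $\beta$, and the radial connection function is $\Delta$. The extrinsic curvature has trace $K$, and $A$ is the radial eigenvalue of its traceless part. The matter is a massless scalar field $\Phi$ with normal derivative $\Pi$. A prime denotes $\partial_r$, and
\begin{equation}
\partial_0:=\partial_t-\beta\partial_r, \qquad g:=e^{-4\phi}/a, \qquad r_A:=re^{2\phi}\sqrt b, \qquad \Theta:=\beta'+2\beta/r .
\end{equation}
The operators $\nabla^2$ and $\dv$ are those of flat space, while $D_i$, $R_{ij}$ and $R$ are computed from the physical metric. In particular
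\begin{equation}
D^2u=g\nabla^2u+g\,(2\phi'-a'/a)\,u' .
\label{eq:laplacian}
\end{equation}

The evolution equations are
\begin{align}
\partial_0\phi&=(\Theta-\alpha K)/6, \qquad \partial_0\ln a=2\left(\beta'-\Theta/3-\alpha A\right), \label{eq:metric}\\
\partial_0K&=-D^2\alpha+\alpha\left(\tfrac32A^2+\tfrac13K^2+8\pi\Pi^2\right), \label{eq:K}\\
\partial_0A&=\left[\alpha R^i{}_j-D^iD_j\alpha-8\pi\alpha D^i\Phi D_j\Phi\right]^{\rm TF}+\alpha Z+\alpha KA, \label{eq:A}\\
\partial_0\Delta&=\frac{4}{3a}\left(\Theta'-\alpha K'\right)+\left(\frac1b-\frac1a\right)\left[2\left(\frac\beta r\right)'-\frac{6\alpha A}{r}\right]+\Delta\left(\tfrac23\Theta-\beta'+2\alpha A\right) \nonumber\\
&\quad+\frac1a\left[\alpha A\left(12\phi'+\frac{3b'}{b}\right)-2A\alpha'+16\pi\alpha\Pi\Phi'\right], \label{eq:Delta}\\
\partial_0\Phi&=\alpha\Pi, \qquad \partial_0\Pi=\alpha D^2\Phi+g\alpha'\Phi'+\alpha K\Pi , \label{eq:scalar}
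\end{align}
where TF stands for the radial eigenvalue of the traceless part. The constraints are $C=M=H=0$, with
\begin{align}
C&:=a\Delta-a'/a+2(1-a/b)/r, \\
M&:=A'+3Ar_A'/r_A-\tfrac23K'+8\pi\Pi\Phi', \\
H&:=H_g+g\left(\dv C-a'C/a\right), \qquad H_g:=R-\tfrac32A^2+\tfrac23K^2-8\pi\left(\Pi^2+g\Phi'^2\right).
\end{align}
When the Ricci tensor is written in terms of $\Delta$, as is done in BSSN, it becomes $R_{ij}+\tilde\nabla_{(i}C_{j)}$, where $\tilde\nabla$ is the conformal connection. The trace of the extra term appears in $H$, and its traceless part gives
\begin{equation}
Z:=\frac23\,g\left(C'-\frac Cr-\frac{a'C}{4a}\right).
\end{equation}
The curvature scalar printed in~\cite{AT} differs from this covariant one by $2gC/r$, so the two systems agree when $C=0$. We keep that term because it makes $\partial_tA$ vanish at the origin when $C\neq0$.

The lapse obeys a Bona-Mass\'o condition~\cite{BM},
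\begin{equation}
\partial_0\alpha=-\alpha^2f(\alpha)K ,
\label{eq:lapse}
\end{equation}
with $f$ smooth and $f(1)>0$. For the shift we take either $\beta=0$, in which case $\beta$ and $B$ are dropped from all formulas below, or the Gamma-driver~\cite{Gamma}
\begin{equation}
\partial_0\beta=\mu B, \qquad \partial_0B=\partial_0\Delta-\eta B ,
\label{eq:shift}
\end{equation}
with constants that satisfy
\begin{equation}
\mu>0,\qquad \eta>0,\qquad 4\mu\neq3f(1).
\label{eq:parameters}
\end{equation}
The last inequality is the usual condition for strong hyperbolicity~\cite{BeS,NS}. It holds in the moving puncture gauge, where $f=2/\alpha$ and $\mu=3/4$.

\subsection{Function spaces}

Sobolev spaces on the ball always refer to the Cartesian components of the fields, and $\|\cdot\|_j$ denotes an $H^j$ norm. We regard $\beta$, $B$, $\Delta$, $C$ and $M$ as radial vectors, and $\ln a$ and $A$ as traceless tensors. Appendix~\ref{sec:origin} shows that dividing such a field by $r$ costs exactly one derivative. The state of the system is
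\begin{equation}
U=(\alpha-1,\phi,\Phi,\ln a,\beta\,;\,K,\Pi,A,\Delta,B\,;\,z),
\end{equation}
where $z$ is a number whose evolution is given in Eq.~\eqref{eq:z} below. For $j=0,1$, let $\X_j$ be the space in which the first group of fields is in $H^{j+2}$, the second is in $H^{j+1}$, and $\beta(1)=B(1)=0$. A \emph{solution} will always mean a curve that is continuous in $\X_1$ and continuously differentiable in $\X_0$. We single out the fields
\begin{equation}
P:=(\alpha-1,\Phi,\beta\,;\,K,\Pi,A,B),
\end{equation}
write $\|P\|$ for their norm in $\X_1$, and measure the constraint violation by
\begin{equation}
\Cc:=\|H\|_1+\|M\|_1+\|C\|_2 .
\end{equation}

Throughout, $\|U\|_{\X_1}\le\eps$ with $\eps$ small. The constants $L$, and those implied by $\lesssim$, depend only on $f$, $\mu$ and $\eta$. We write $\asymp$ when $\lesssim$ holds in both directions.

For $j=1,2,3$, let $\Oo_j$ be the class of smooth maps from a neighborhood of $0$ in $\X_1$ to $H^j$ whose differential extends to a bounded operator $\X_0\to H^{j-1}$ that depends continuously on $U$. The two groups of fields in $U$ belong to $\Oo_3$ and $\Oo_2$ respectively. A spatial derivative lowers the index by one, and the integral $\int_r^1$ of a vector raises it by one. In three dimensions $H^2\cdot H^j\subset H^j$ for $j\le2$ and $H^1\cdot H^1\subset L^2$. Hence $\Oo_2\cdot\Oo_j\subset\Oo_j$ for $j=1,2$. Smooth functions of scalars in $\Oo_3$ are again in $\Oo_3$.

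Finally, $\Rr_j$ consists of those members of $\Oo_j$ that vanish when $P=0$ and have zero differential at $U=0$. By Taylor's theorem,
\begin{equation}
\|X\|_j\lesssim\eps\|P\| \qquad\text{for } X\in\Rr_j .
\label{eq:remainder}
\end{equation}

\section{Characteristic structure of the nonlinear system}
\label{sec:characteristic}

The principal part does not determine the behavior at late times, so we have to keep track of all linear terms. We do this by isolating pairs of scalars $u\in\Oo_2$, $p\in\Oo_1$ that satisfy
\begin{equation}
\partial_0u=p+F,\qquad \partial_0p=c^2\nabla^2u+G,\qquad F\in\Oo_2,\quad G\in\Oo_1 .
\label{eq:pair}
\end{equation}

\subsection{Propagating fields}

The slicing and the matter give the pairs
\begin{align}
u_1&=K, & p_1&=-g\nabla^2\alpha, & c_1&=\alpha\sqrt{fg}, \\
u_2&=\Pi, & p_2&=\alpha g\nabla^2\Phi, & c_2&=\alpha\sqrt g .
\end{align}
Indeed, $\partial_0\nabla^2u=\nabla^2\partial_0u+2\partial_i\beta^j\partial_i\partial_ju+\nabla^2\beta^j\partial_ju$, so that
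\[
\partial_0\nabla^2\alpha=-\alpha^2f\nabla^2K+\Rr_1, \qquad \partial_0\nabla^2\Phi=\alpha\nabla^2\Pi+\Rr_1 .
\]
Together with~\eqref{eq:laplacian}, \eqref{eq:K} and~\eqref{eq:scalar}, this gives~\eqref{eq:pair} with $F_j\in\Rr_2$ and $G_j\in\Rr_1$ for $j=1,2$.

The third pair is made of constraints. We define
\begin{equation}
W:=\frac H6+\frac g2\dv C, \qquad \zeta:=z-\int_r^1M\,dr ,
\end{equation}
and let $z$ evolve according to
\begin{equation}
\dot z=\alpha W\big|_{r=1}.
\label{eq:z}
\end{equation}
It is shown in Appendix~\ref{sec:subsystem} that~\eqref{eq:pair} then holds for
\begin{equation}
u_3=\zeta,\qquad p_3=\alpha W,\qquad c_3=\alpha\sqrt g .
\end{equation}

The Gamma-driver adds a fourth pair. All terms after the first in~\eqref{eq:Delta} belong to $\Rr_2$, so the divergence of~\eqref{eq:shift} reads
\begin{equation}
\partial_0\Theta=\mu\dv B+\Rr_2,\qquad
\partial_0(\mu\dv B)=c_4^2\left(\nabla^2\Theta-\alpha\nabla^2K\right)-\eta\mu\dv B+\Rr_1 ,
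\end{equation}
with $c_4=\sqrt{4\mu/3a}$. Set $\theta:=1-c_4^2/c_1^2$, which is nonzero by~\eqref{eq:parameters}, and
\begin{equation}
u_4=\frac\theta\alpha\,\Theta+(1-\theta)\,u_1,\qquad p_4=\frac\theta\alpha\,\mu\dv B+(1-\theta)\,p_1 .
\end{equation}
Since $(1-\theta)c_1^2=c_4^2$, we obtain~\eqref{eq:pair} with
\[
F_4\in\Rr_2, \qquad G_4=-\eta p_4+\eta(1-\theta)p_1+\Rr_1 .
\]

Each pair can be packed into a single function on $I=[-1,1]$. Extend scalars evenly and vectors oddly to $r<0$, and define
\begin{equation}
v:=(ru)'+rp/c .
\label{eq:v}
\end{equation}
Its even and odd parts are $v^e=(ru)'$ and $v^o=rp/c$, so that $\|v\|_1\asymp\|u\|_2+\|p\|_1$ by Appendix~\ref{sec:origin}. Using $(ru)''=r\nabla^2u$ and $\partial_0\partial_r=\partial_r\partial_0+\beta'\partial_r$, we find
\begin{align}
\partial_tv&=\lambda v'+S,\qquad \lambda:=\beta+c>0, \label{eq:transport}\\
S&:=(rF)'+\frac{rG}{c}+\beta'v^e-(\beta u)'+\left(c'-\frac\beta r-\frac{\partial_0c}{c}\right)v^o . \label{eq:source}
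\end{align}
A wave thus enters $I$ at $r=1$, crosses the origin and leaves at $r=-1$.

By Appendix~\ref{sec:origin}, each of $(rF)'$, $rG/c$, $(\beta u)'$, $v$ and the coefficients of $v^e$ and $v^o$ is a smooth map $\X_1\to H^1(I)$ whose differential is bounded from $\X_0$ to $L^2(I)$. This property is preserved by products, so $S$ has it too, and
\begin{equation}
\|S\|_1\lesssim\|F\|_2+\|G\|_1+\eps\|v\|_1 .
\label{eq:Sgeneral}
\end{equation}
Moreover $\lambda$ differs from a constant by $O(\eps)$ in $H^2(I)\subset C^1(I)$. From~\eqref{eq:remainder} we conclude that
\begin{equation}
\|S_1\|_1+\|S_2\|_1\lesssim\eps\|P\|,\qquad \|S_4+\eta v_4^o\|_1\lesssim\|v_1\|_1+\eps\|P\| .
\label{eq:Sbounds}
\end{equation}

\subsection{Non-propagating fields}

The remaining degrees of freedom move with the normal observers. For the two shift conditions we take, respectively,
\begin{equation}
w=\left(H,\;\phi-\frac16\int_1^\alpha\frac{ds}{sf(s)}\right)\in H^1\times H^3, \qquad
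w=\left(H,\;B-\Delta+\frac{\eta\beta}{\mu},\;\phi(1)\right)\in H^1\times H^2\times\mathbb R .
\end{equation}
In both cases $\partial_0$ annihilates the second entry, and the third entry evolves by~\eqref{eq:metric}. By Appendix~\ref{sec:subsystem}, $\partial_0H\in\Oo_1$ and
\begin{equation}
\|\partial_0H\|_1\lesssim\eps\|M\|_1+\|P\|\,\Cc .
\label{eq:Hdot}
\end{equation}
Since $\beta(1)=0$, these fields need no boundary condition. The usual estimate for a transport equation on the ball,
\begin{equation}
\frac{d}{dt}\|X\|_j\lesssim\|\beta\|_3\|X\|_j+\|\partial_0X\|_j,\qquad j\le2 ,
\label{eq:advect}
\end{equation}
gives
\begin{equation}
\frac{d}{dt}\|w\|\lesssim\|P\| .
\label{eq:wdot}
\end{equation}

\section{Boundary conditions for the gauge and matter fields}
\label{sec:gauge}

For the lapse and the scalar field we impose at $r=1$
\begin{equation}
q_1:=\sqrt f\,K-\sqrt g\,\frac{\alpha'}{\alpha}-\frac{\alpha-1}{\ell}=0,\qquad
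q_2:=\Pi+\sqrt g\,\Phi'+\frac\Phi\ell=0 .
\label{eq:bcgauge}
\end{equation}
We allow two choices of the length $\ell$. With $\ell=g^{-1/2}$ these are exactly the conditions of~\cite{AT}. With $\ell=r_A$ they are independent of the radial coordinate.

The time derivatives of $q_1$ and $q_2$ follow from the evolution equations. Their highest order terms are $\sqrt f\,(p_1+c_1u_1')$ and $p_2+c_2u_2'$, and the only other linear terms are $f(1)u_1$ and $u_2$. Since $v(1)=u+u'+p/c$, we have
\begin{equation}
\dot q_1=\sqrt f\,c_1\left[v_1(1)-e_1\right],\qquad \dot q_2=c_2\left[v_2(1)-e_2\right].
\label{eq:qdot}
\end{equation}
Each $e_j$ is a smooth function of the boundary values of finitely many quantities in $\Oo_2$. It has no linear part, and it vanishes when $P=0$.

For the Gamma-driver we impose
\begin{equation}
\beta(1)=0 ,
\label{eq:bcshift}
\end{equation}
which prevents the fields $w$ from entering the domain. By~\eqref{eq:shift} this implies $B(1)=0$ and $\partial_0\Delta(1)=0$. To express the last condition in characteristic form, let
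\begin{equation}
\Bb[v]:=\int_Irv'\,dr=v(1)+v(-1)-\int_Iv\,dr ,
\end{equation}
which equals $2u'(1)$ for a function of the form~\eqref{eq:v}. Because $u_4-u_1=(\theta/\alpha)(\Theta-\alpha K)$, Eq.~\eqref{eq:Delta} shows that $\partial_0\Delta(1)=0$ is equivalent to
\begin{equation}
\Bb[v_4]=\Bb[v_1]+e_4 ,
\label{eq:bc4}
\end{equation}
where $e_4$ has the same properties as $e_1$ and $e_2$. By the trace theorem,
\begin{equation}
|e_j|\lesssim\eps\|P\|,\qquad |\dot e_j|\lesssim\eps\|\partial_tU\|_{\X_0}.
\label{eq:ebounds}
\end{equation}

\section{Transparent constraint preserving boundary condition}
\label{sec:constraints}

Our last boundary condition is $v_3(1)=0$, that is,
\begin{equation}
W+\sqrt g\,(M+z)=0\qquad\text{at } r=1 .
\label{eq:bcconstraint}
\end{equation}
At $t=0$ this simply defines $z$. In terms of the incoming constraint eigenfield $\Omega_-=H/(6g)+C'/2+M/\sqrt g$, it reads
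\begin{equation}
\Omega_-+C+z/\sqrt g=0 .
\end{equation}
It therefore differs from the prescription $\Omega_-=0$ of~\cite{AT} by two lower order terms, at the cost of the ordinary differential equation~\eqref{eq:z}.

To see what these terms do, linearize about flat space. Then $W=\partial_t\zeta$, $M=\zeta'$, $\partial_tC=2M$ and $\partial_t^2\zeta=\nabla^2\zeta$. For a mode $\zeta=e^{st}\left(e^{-s(r-1)}+\mathsf r\,e^{s(r-1)}\right)/r$, the condition $\Omega_-=W+M-C=0$ gives
\begin{equation}
\mathsf r=-\frac{s+2}{2s^2-3s+2},\qquad |\mathsf r|^2=\frac{4+\omega^2}{4+\omega^2+4\omega^4}\quad\text{for } s=i\omega .
\end{equation}
Long waves are thus almost totally reflected. Condition~\eqref{eq:bcconstraint} linearizes instead to $(\partial_t+\partial_r)(r\zeta)=0$, for which $\mathsf r=0$ at every frequency. The linearizations of~\eqref{eq:bcgauge} have the same exact form for $\alpha-1$ and $\Phi$, so for vanishing shift no linear wave is reflected.

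We call initial data \emph{compatible} if they satisfy~\eqref{eq:bcgauge} and~\eqref{eq:bcconstraint}, and if $\dot q_1$, $\dot q_2$ and $\dot B(1)$, computed from the evolution equations, vanish. These conditions are necessary for a solution to exist. They hold, for instance, whenever $P=0$ near the boundary and $z$ is defined by~\eqref{eq:bcconstraint}, with no restriction on $\phi$, $a$ or $\Delta$.

\section{Global nonlinear stability}
\label{sec:stability}

We can now state our main result.

\medskip
\noindent{\bf Theorem.} {\it Consider the system~\eqref{eq:metric}--\eqref{eq:scalar}, \eqref{eq:lapse}, \eqref{eq:z} with the boundary conditions~\eqref{eq:bcgauge} and~\eqref{eq:bcconstraint}. Let the shift either vanish or obey~\eqref{eq:shift}, \eqref{eq:parameters} and~\eqref{eq:bcshift}. There are positive constants $\eps_*$, $\kappa$ and $L$ such that the following holds for all compatible data with $\eps_0:=\|U(0)\|_{\X_1}\le\eps_*$, whether or not they satisfy the constraints.
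\begin{enumerate}
\item[(i)] There is a unique solution for all $t\ge0$, and $\|U(t)\|_{\X_1}\le L\eps_0$. On bounded time intervals it is a Lipschitz function of the data in the norm of $\X_0$.
\item[(ii)] For all $t\ge0$ one has $\Cc(t)\le L\,\Cc(0)$.
\item[(iii)] There is a static solution $U_\infty\in\X_1$ such that
\[
\|P(t)\|+\|U(t)-U_\infty\|_{\X_0}\le L\eps_0e^{-\kappa t}.
\]
If $\Cc(0)=0$, then $U_\infty$ is flat spacetime with unit lapse and zero shift.
\item[(iv)] For vanishing shift, let $c_*=\min\{1,\sqrt{f(1)}\}$ and let $\tau=2/c_*$ be the crossing time. Then
\[
\|U(t)-U_\infty\|_{\X_1}\le L\,(L\eps_0)^{t/\tau}.
\]
\item[(v)] For vanishing shift, $\ell=r_A$ and $\Cc(0)=0$,
\[
\|U(t)-U_\infty\|_{\X_1}\le L\,(L\eps_0)^{3^n}\qquad\text{for } t\ge4n\tau,\quad n=0,1,2,\dots
\]
\end{enumerate}}
\medskip

When $\Cc(0)=0$, part (ii) shows that the constraints and $z$ vanish identically. For $\beta=0$ and $\ell=g^{-1/2}$, the solution then satisfies the equations and boundary conditions of~\cite{AT} exactly as they are given there. The theorem thus provides global decaying solutions of that problem as well.

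\subsection{Local existence}
\label{sec:local}

We first show that the characteristic variables are coordinates on the state space. Let
\begin{equation}
Y(U):=(v_1,v_2,v_3,v_4;\,q_1,q_2;\,w),
\end{equation}
with $v_4$ omitted for vanishing shift. In the target space $\Y_1$ each $v_j$ lies in $H^1(I)$, and $\Y_0$ is the same space with every Sobolev index lowered by one.

For the Gamma-driver, the conditions $\beta(1)=B(1)=0$ remove two dimensions from $\X_j$. In this subsection only, we restore them by appending to $U$ two time independent numbers $d_0,d_1$ and replacing $v_4$ by $v_4+d_0+d_1r$. This leaves $\Bb[v_4]$ unchanged and adds $-\lambda_4d_1$ to $S_4$. At the end we set $d_0=d_1=0$.

The differential of $Y$ at $0$ is an isomorphism $\X_j\to\Y_j$ for both $j=0$ and $j=1$. Using Appendix~\ref{sec:origin}, it is inverted in the following steps.
\begin{enumerate}
\item The function $v_1$ gives $K$ and $\nabla^2\alpha$, and $q_1$ fixes the additive constant in $\alpha$. In the same way $v_2$ and $q_2$ give $\Pi$ and $\Phi$.
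\item The function $v_3$ gives $z$, $M$ and $W$. Then $\dv A=M+\frac23K'$ gives $A$, and $\dv C=2W-H/3$ gives $C$.
\item For vanishing shift, the second entry of $w$ gives $\phi$, and $H=\dv\Delta-8\nabla^2\phi$ gives $\Delta$.
\item For the Gamma-driver, $v_4$ gives $\theta\Theta+d_0$ and $(\theta\mu/c_4)\dv B+d_1$. Since $\Theta$ and $\dv B$ have zero mean on the ball, this determines $d_0$, $d_1$, $\beta$ and $B$. The second entry of $w$ now gives $\Delta$, and $H$ and $\phi(1)$ give $\phi$.
\item Finally, $\dv(\ln a)=\Delta-C$ gives $a$.
\end{enumerate}

By the inverse function theorem, $Y$ is a diffeomorphism between neighborhoods of $0$ in $\X_1$ and $\Y_1$. Its differential remains an isomorphism $\X_0\to\Y_0$ that depends continuously on $U$. Hence $Y$ and its inverse are Lipschitz in the weaker norms, they preserve our class of curves, and the chain rule applies. The IBVP is therefore equivalent to the transport equations~\eqref{eq:transport} and those for $w$, with $q_1=q_2=0$ and
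\begin{equation}
v_1(1)=e_1,\quad v_2(1)=e_2,\quad v_3(1)=0,\quad
v_4(1)+v_4(-1)-v_1(-1)=e_1+e_4+\int_I(v_4-v_1)\,dr .
\label{eq:bcreduced}
\end{equation}
The right hand sides, which we call $\mathbf e$, have bounded differentials on $\Y_0$.

Suppose now that the speeds, the sources and $\mathbf e$ are evaluated on a given small curve that is bounded in $\Y_1$, is Lipschitz in $\Y_0$, and starts at the given data. The resulting linear problem is solved by the method of characteristics, with $v_4$ found after $v_1$. Since~\eqref{eq:bcreduced} holds at $t=0$, its solution is continuous in time with values in $\Y_1$. For any smooth weight $\chi(r)$ and almost every $t$,
\begin{equation}
\frac{d}{dt}\int_I\chi\left(v^2+v'^2\right)=\Big[\chi\lambda\left(v^2+v'^2\right)\Big]_{-1}^{1}-\int_I\chi'\lambda\left(v^2+v'^2\right)+\int_I\chi\lambda'\left(v'^2-v^2\right)+2\int_I\chi\left(vS+v'S'\right).
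\label{eq:identity}
\end{equation}
The terms containing $v$ and those containing $v'$ satisfy this identity separately. The traces $v'(\pm1)$ are square integrable in time because the boundary is not characteristic, and at the inflow end
\begin{equation}
\lambda v'(1)=\frac{d}{dt}v(1)-S(1).
\label{eq:inflow}
\end{equation}

Choose positive weights with $\chi_1(-1)$ and $\chi_4(-1)$ much larger than $\chi_4(1)$. The outflow terms then absorb the coupling in~\eqref{eq:bcreduced}, and for $T\le1$ and $j=0,1$ we obtain
\begin{equation}
\sup_{t\le T}\|v(t)\|_j\lesssim\|v(0)\|_j+\|S\|_{L^2(0,T;H^j)}+\|\mathbf e\|_{H^j(0,T)} .
\label{eq:linear}
\end{equation}
For $w$ we have~\eqref{eq:advect}.

We can now iterate in the usual way~\cite{Kato}. Consider curves $y$ with $\|y\|_{\Y_1}\le L_1\eps_0$ and $\|\partial_ty\|_{\Y_0}\le L_2\eps_0$. The last two terms in~\eqref{eq:linear} are $O\big(\sqrt T(L_1+L_2)\eps_0\big)$. This set of curves is therefore mapped into itself if we choose first $L_1$, then $L_2$, and then $T$.

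The difference of two iterates solves a problem with sources $\delta S+\delta\lambda\,v'$ and boundary data $\delta\mathbf e$, and similarly for $w$. Since $\|\delta\lambda\|_{L^\infty}+\|\delta\beta\|_2\lesssim\|\delta y\|_{\Y_0}$, the estimates at the level of $\Y_0$ make the iteration a contraction in $C([0,T];\Y_0)$ for small $T$. The fixed point solves a linear problem of the above type, so it is continuous in $\Y_1$. The same difference estimate gives uniqueness and Lipschitz dependence on the data. The time $T$ is the same for all sufficiently small data.

\subsection{The size of the radiation}

We cannot expect all of $U$ to decay, since the system has many static solutions, most of which violate the constraints. We need variables that vanish exactly on them, and $v_3$ does so only to linear order. The reason is that the momentum constraint is driven by $W'+Q$, where $Q$ is the quadratic expression~\eqref{eq:Q}. We therefore put
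\begin{equation}
\widehat W:=W-\int_r^1Q\,dr ,
\end{equation}
and define $\hat v_3$ by~\eqref{eq:v} with $u=\zeta$, $p=\alpha\widehat W$ and $c=c_3$. Then $\hat v_3(1)=0$. By~\eqref{eq:Sgeneral} and~\eqref{eq:hatbounds}, $\hat v_3$ obeys~\eqref{eq:transport} with a source that satisfies
\begin{equation}
\|\hat S_3\|_1\lesssim\eps\|\hat v_3\|_1+\|P\|\,\Cc .
\label{eq:S3}
\end{equation}

The quantity that will decay is
\begin{equation}
\varrho:=\|P\|+|z|+\|\widehat W\|_1 .
\end{equation}
Let $k:=v_4'-\frac12\int_Iv_4'\,dr$, with $k=0$ for vanishing shift. We claim that along a solution
\begin{align}
\varrho&\asymp\|v_1\|_1+\|v_2\|_1+\|\hat v_3\|_1+\|k\|_0 , \label{eq:rho1}\\
\|\partial_tU\|_{\X_0}&\lesssim\varrho , \label{eq:rho2}\\
\|U\|_{\X_1}&\lesssim\varrho+\|w\| . \label{eq:rho3}
\end{align}

For~\eqref{eq:rho1}, note first that $\|\hat v_3\|_1\asymp|z|+\|M\|_1+\|\widehat W\|_1$. The map $U\mapsto(v_1,v_2,k,q_1,q_2,M)$ vanishes when $P=0$, so it equals a linear function of $P$ up to an error $O(\eps\|P\|)$. That linear function has a bounded inverse by steps 1, 2 and 4 above, because $k$ determines $v_4$ up to $d_0+d_1r$. As $q_1=q_2=0$, the claim follows.

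For~\eqref{eq:rho2}, all components of $\partial_tU$ other than $\dot z$ and $\partial_tA$ vanish when $P=0$, and $\dot z=\alpha\widehat W(1)$. Equation~\eqref{eq:A} gives $\|\partial_tA-E\|_1\lesssim\|P\|$, where $E:=R^r{}_r-R/3+Z$. By the contracted Bianchi identity and~\eqref{eq:gradient},
\begin{equation}
E'+3E\,r_A'/r_A=\widehat W'+(R-H_g)'/6 .
\end{equation}
Here $R-H_g\in\Rr_2$, and the left hand side is $\dv E+O(\eps)E$. Hence $\|E\|_1\lesssim\varrho$, as required.

Finally, \eqref{eq:rho3} follows from $\|U\|_{\X_1}\lesssim\|Y(U)\|_{\Y_1}$ and $\|W-\widehat W\|_1\lesssim\eps\|U\|_{\X_1}$.

\subsection{Decay of the lapse, matter and constraint waves}

From now on the index $3$ refers to $\hat v_3$ and $\hat S_3$, with $e_3=0$. For $j=1,2,3$ and $\nu\ge1$ define
\begin{equation}
\E_j:=\int_Ie^{2\nu r}\left(v_j^2+v_j'^2\right)dr,\qquad s_j:=\|S_j\|_1+|e_j|+|\dot e_j| .
\end{equation}
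Equations~\eqref{eq:identity} and~\eqref{eq:inflow} give
\begin{equation}
\dot\E_j\le-2\nu(c_*-L\eps)\,\E_j-\frac{c_*}{2}e^{-2\nu}v_j'(-1)^2+Le^{\nu}s_j\sqrt{\E_j}+Le^{2\nu}s_j^2 ,
\label{eq:energy}
\end{equation}
with $L$ independent of $\nu$. By~\eqref{eq:Sbounds}, \eqref{eq:ebounds}, \eqref{eq:S3} and~\eqref{eq:rho2},
\begin{equation}
s_j\lesssim\eps\varrho .
\label{eq:sj}
\end{equation}
Taking $\nu=1$, we find that for some $\kappa_1>0$
\begin{equation}
\dot\E_j\le-\kappa_1\left(\E_j+v_j'(-1)^2\right)+L\eps\varrho^2,\qquad j=1,2,3 .
\label{eq:energy1}
\end{equation}

\subsection{Decay of the shift}

The shift wave is reflected at the boundary, so its decay must come from $\eta$. In this subsection we write $\lambda=\lambda_4$, $\sigma=\sqrt{4\mu/3}$ and $\|\cdot\|=\|\cdot\|_{L^2(I)}$, and we set
\begin{equation}
\delta:=\|v_1\|_1+|v_1'(-1)|+\eps\varrho,\qquad k_b:=|k(1)|+|k(-1)| .
\end{equation}
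Note that $\eps\|v_4\|_1\lesssim\delta$. Differentiating~\eqref{eq:transport} in $r$, subtracting the mean and using~\eqref{eq:Sbounds}, we get
\begin{equation}
\partial_tk=(\lambda k)'-\eta k^e+m(t)+O_{L^2}(\delta),\qquad \int_Ik\,dr=0,\qquad |m|\lesssim k_b .
\label{eq:k}
\end{equation}

The boundary condition~\eqref{eq:bc4} and its time derivative give, respectively,
\begin{equation}
\int_Irk\,dr=O(\delta),\qquad k(1)+k(-1)=O(\delta+\eps k_b).
\label{eq:kbc}
\end{equation}
To obtain the second relation, observe that $\Bb$ annihilates constants and odd functions, so that
\[
\frac{d}{dt}\Bb[v_4]=\sigma\left[k(1)+k(-1)\right]+O(\delta+\eps k_b),
\]
while $\dot e_4$ and $d\Bb[v_1]/dt=\dot e_1+\partial_tv_1(-1)-\int_I\partial_tv_1\,dr$ are both $O(\delta)$.

Let $\Lambda(r):=\int_{-1}^rk^o\,dr$ and $\mathcal D:=\delta(k_b+\|k\|)+\eps k_b^2$. Integration by parts in~\eqref{eq:k} yields
\begin{align}
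\frac{d}{dt}\,\frac12\int_Ik^2&\le-\eta\|k^e\|^2+L\mathcal D, \label{eq:m1}\\
\frac{d}{dt}\int_Ik\Lambda&\le-\frac\sigma2\|k^o\|^2+L\|k^e\|^2+L\mathcal D, \label{eq:m2}\\
-\frac{d}{dt}\,\frac12\int_Irk^2&\le-\frac\sigma8k_b^2+L\|k\|^2+L\mathcal D . \label{eq:m3}
\end{align}
In~\eqref{eq:m1} the term with $m$ drops out, and the flux $[\lambda k^2]_{-1}^1$ is $O(\mathcal D)$ by~\eqref{eq:kbc}. In~\eqref{eq:m3} the flux $-\frac12[r\lambda k^2]_{-1}^1$ is negative at both ends, and $m\int_Irk=O(\mathcal D)$.

For~\eqref{eq:m2} we use $\Lambda(\pm1)=0$ and $\int_I\Lambda=-\int_Irk=O(\delta)$. Also, $\partial_t\Lambda=(\lambda k)^e+O(\delta)$ up to a function of $t$, which does not contribute because $k$ has zero mean. The derivative in~\eqref{eq:m2} therefore equals
\[
-\sigma\|k^o\|^2+\sigma\|k^e\|^2-\eta\int_I\Lambda k^e+O(\mathcal D),
\]
and it remains to use $\|\Lambda\|\lesssim\|k^o\|$.

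Now fix constants $0<a_2\ll a_1\ll1$, independent of $\eps$, and set
\begin{equation}
\E_4:=\frac12\int_Ik^2+a_1\int_Ik\Lambda-\frac{a_2}{2}\int_Irk^2\;\asymp\;\|k\|^2 .
\end{equation}
The three inequalities together control $\|k^e\|^2$, $\|k^o\|^2$ and $k_b^2$. For small $\eps$, Young's inequality applied to $\mathcal D$ gives
\begin{equation}
\dot\E_4\le-\kappa_2\,\E_4+L\delta^2
\label{eq:energy4}
\end{equation}
for some $\kappa_2>0$.

\subsection{Global existence and the final state}

Let $\E:=\E_1+\E_2+\E_3+a_3\E_4$, with $\nu=1$. We take $a_3>0$ so small that the terms containing $v_1$ in $a_3L\delta^2$ are absorbed by~\eqref{eq:energy1}. By~\eqref{eq:rho1} we have $\E\asymp\varrho^2$. Hence there are $\bar\eps>0$ and $\kappa>0$ such that $\dot\E\le-2\kappa\E$ for as long as $\|U\|_{\X_1}\le\bar\eps$. On such a time interval, \eqref{eq:wdot} and~\eqref{eq:rho3} give
\begin{equation}
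\varrho(t)\lesssim\eps_0e^{-\kappa t},\qquad \|w(t)\|\lesssim\eps_0,\qquad \|U(t)\|_{\X_1}\le L\eps_0 ,
\label{eq:apriori}
\end{equation}
with constants independent of the length of the interval. If $L\eps_*\le\bar\eps/2$, the norm can never reach $\bar\eps$, and Section~\ref{sec:local} continues the solution for all time. This proves (i), and from here on we may take $\eps=L\eps_0$.

By~\eqref{eq:rho2}, $U(t)$ converges exponentially in $\X_0$. The limit $U_\infty$ lies in $\X_1$ by weak compactness. Its value of $\varrho$ is zero, so it is static by the argument that led to~\eqref{eq:rho2}. If it satisfies the constraints, then $E=0$ and $H_g=0$ imply $R_{ij}=0$, so its spatial metric is flat. Thus (iii) will follow once (ii) is known.

\subsection{Uniform bound on the constraints}

From $g\dv C=2W-H/3$, the bound $\|W-\widehat W\|_1\lesssim\eps\|C\|_2$ and the boundary condition~\eqref{eq:bcconstraint}, we have
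\begin{equation}
\Cc\asymp\|H\|_1+\|\hat v_3\|_1 .
\end{equation}
Fix $T>0$ and let $\Cc_T:=\sup_{t\le T}\Cc(t)$. We use~\eqref{eq:energy} with $j=3$ and $\nu=1$, but now with the sharper bound~\eqref{eq:S3}. This gives $\dot\E_3\le-\kappa_3\E_3+L\varrho^2\Cc^2$ for some $\kappa_3>0$. By~\eqref{eq:apriori}, there is $\kappa_4>0$ such that
\begin{equation}
\|\hat v_3(t)\|_1\lesssim\left(\Cc(0)+\eps\,\Cc_T\right)e^{-\kappa_4t},\qquad t\le T .
\end{equation}
Equations~\eqref{eq:Hdot} and~\eqref{eq:advect} give $d\|H\|_1/dt\lesssim\eps\|\hat v_3\|_1+\varrho\,\Cc$. Integrating in time, we find $\Cc_T\lesssim\Cc(0)+\eps\,\Cc_T$ uniformly in $T$. For small $\eps$ this is (ii).

\subsection{Convergence rates for vanishing shift}

With no shift there is no reflected wave, and we are free to take $\nu$ large. Let $\E=\E_1+\E_2+\E_3$ and choose $e^{2\nu}=1/\eps$. Then $e^{-\nu}\varrho\lesssim\sqrt\E\lesssim e^\nu\varrho$. By~\eqref{eq:sj}, the last two terms of~\eqref{eq:energy} are bounded by a constant times $(\eps e^{2\nu}+\eps^2e^{4\nu})\,\E=2\E$. Since $\nu\eps$ is bounded, $\dot\E\le-2(\nu c_*-L)\E$, and therefore
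\begin{equation}
\varrho(t)\lesssim e^{2\nu}\varrho(0)\,e^{-(\nu c_*-L)t}\lesssim\left(e^{L\tau}\eps\right)^{t/\tau}.
\end{equation}
The same bound holds for $\|w(t)-w_\infty\|\lesssim\int_t^\infty\varrho\,dt$. Replacing $v_3$ by $\hat v_3$ in $Y$ does not change its differential at $0$, so the modified map is also a local diffeomorphism of $\X_1$ onto $\Y_1$. This proves (iv).

Under the hypotheses of (v), $U$ describes a solution of the Einstein-scalar field equations, and the limiting metric is flat, so that $r_{A,\infty}'=g_\infty^{-1/2}$. The radial map $r\mapsto r_{A,\infty}(r)$ has divergence $g_\infty^{-1/2}+2r_{A,\infty}/r\in H^3$. By Appendix~\ref{sec:origin}, it is a diffeomorphism that is $O(\eps)$ close to the identity in $H^4$. It and its inverse therefore act boundedly on tensor fields in $H^2$ and $H^3$.

Take $r_{A,\infty}$ as the new radial coordinate, and rescale lengths and times by $r_{A,\infty}(1)\le4/3$ so that the boundary is again at $1$. The Einstein-scalar field equations, the slicing condition, the vanishing of the shift and the conditions~\eqref{eq:bcgauge} with $\ell=r_A$ are all invariant under these operations. Defining the new $\Delta$ by $C=0$, and setting $z=0$, we obtain another solution $\bar U$ of the same IBVP. It satisfies $\bar U_\infty=0$, and $\|\bar U\|_{\X_1}\asymp\|U-U_\infty\|_{\X_1}$ at corresponding times.

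Now apply (iv) with initial data $\bar U(3n\tau)$. The numbers $x_n:=L^2\|\bar U(3n\tau)\|_{\X_1}$ satisfy $x_{n+1}\le x_n^3$, so $x_n\le x_0^{3^n}$. Part (i) extends this bound to all later times. Undoing the rescaling gives (v) and completes the proof. \hfill$\square$

\section{Conclusions}
\label{sec:conclusions}

We have shown that flat spacetime is globally and nonlinearly stable as a solution of the spherically symmetric BSSN equations on a finite domain, both for vanishing shift and in the moving puncture gauge. The result holds off the constraint surface, which is where a free evolution code operates. The Hamiltonian constraint does not propagate, and in general it does not decay. However, everything that drives it is integrable in time, so it stays bounded by a multiple of the initial violation. For vanishing shift the boundary is transparent to linear waves, and this is the origin of the fast rates in parts (iv) and (v).

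The theorem concerns the continuum problem, and we have not tested the corrected boundary condition numerically. Smallness is measured in units of the boundary radius, so the result is not uniform as the boundary is moved outward with the data held fixed, and it says nothing about gravitational collapse. The damping in the Gamma-driver is essential for our argument, since for $\eta=0$ the linearized problem has standing waves in the shift.

An extension beyond spherical symmetry will need a new ingredient, at least for vanishing shift. If $\xi$ is any harmonic function on the ball, then $\alpha=1$, $K_{ij}=\partial_i\partial_j\xi$ and $\gamma_{ij}=\delta_{ij}-2t\,\partial_i\partial_j\xi$ solve the linearized equations. This perturbation grows with time, although it has no effect on the lapse, the constraints or the curvature. It is absent in spherical symmetry, where $\xi$ must be constant, but in three dimensions it cannot be excluded by boundary conditions on those quantities alone.

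\appendix

\section{The nonlinear constraint subsystem}
\label{sec:subsystem}

Substituting~\eqref{eq:metric} and~\eqref{eq:Delta} in the definition of $C$ gives
\begin{equation}
\partial_0C=2\alpha M+\beta'C .
\label{eq:Cdot}
\end{equation}
Equations~\eqref{eq:K} and~\eqref{eq:A} amount to the standard $3+1$ equation for $K_{ij}$ with the extra term $\alpha J_{ij}$, where $J_{ij}=Z_{ij}-\gamma_{ij}H_g/3$ and $Z_{ij}$ is the traceless tensor with radial eigenvalue $Z$. In the usual constraint propagation equations~\cite{Fri}, this term adds $2\alpha(K\gamma^{ij}-K^{ij})J_{ij}$ to the equation for $H_g$, and $D^j(\alpha J_{ij})-D_i(\alpha J^k{}_k)$ to the equation for $M_i$. The result is
\begin{align}
\partial_0H_g&=-2\alpha g\left[\dv M+(2\phi'-a'/a)M\right]-4g\alpha'M+\tfrac23\alpha KH_g-3\alpha AZ, \label{eq:Hg}\\
\partial_0M&=\alpha\left(\tfrac16H_g'+Z'+3Z\,r_A'/r_A\right)+\left(Z-\tfrac13H_g\right)\alpha'+(\alpha K+\beta')M . \label{eq:M}
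\end{align}
These identities extend from smooth states to $\X_1$ by continuity.

From the definitions, $H_g/6+Z=W-2gC/r$ and $r_A'/r_A=1/r+2\phi'-a'/(4a)$. Therefore
\begin{align}
&\tfrac16H_g'+Z'+3Z\,r_A'/r_A=W'+Q=\widehat W', \label{eq:gradient}\\
&Q:=g\left(8\phi'+\frac{3a'}{2a}\right)\frac Cr+\left(6\phi'-\frac{3a'}{4a}\right)Z . \label{eq:Q}
\end{align}
We have $Q\in\Oo_1$. The product rules of Section~\ref{sec:BSSN}, together with~\eqref{eq:metric} and~\eqref{eq:Cdot}, give
\begin{equation}
\|Q\|_1\lesssim\eps\|C\|_2,\qquad \|\partial_tQ\|_0\lesssim\eps\|M\|_1+\|P\|\,\Cc .
\label{eq:Qbounds}
\end{equation}

When~\eqref{eq:Cdot} and~\eqref{eq:Hg} are combined, the terms with $\dv M$ cancel in the equation for $H$, and we find
\begin{align}
\partial_0H&=-2g(\alpha'+2\alpha\phi')M+\mathcal L_H, \\
\partial_0W&=\alpha g\dv M+\tfrac23g(\alpha'-\alpha\phi')M+\mathcal L_W . \label{eq:W}
\end{align}
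Here $\mathcal L_H$ and $\mathcal L_W$ are linear in $H$, $C'$ and $C/r$ with coefficients in $\Oo_2$, and in $C$ with a coefficient in $\Oo_1$. All these coefficients vanish when $P=0$. Both expressions thus belong to $\Oo_1$ and have norm $\lesssim\|P\|\,\Cc$, which proves~\eqref{eq:Hdot}.

Finally, we integrate~\eqref{eq:M} from $r$ to $1$. The boundary term cancels against~\eqref{eq:z}, and we are left with
\begin{equation}
\partial_0\zeta=\alpha\widehat W-\int_r^1\left[\left(Z-\tfrac13H_g-\widehat W\right)\alpha'+\alpha KM\right]dr .
\label{eq:zeta}
\end{equation}
Since $\widehat W-W\in\Oo_2$ and $\dv M=\nabla^2\zeta$, Eqs.~\eqref{eq:W} and~\eqref{eq:zeta} show that $(\zeta,\alpha W)$ satisfies~\eqref{eq:pair}. Moreover
\[
\partial_0(W-\widehat W)=\int_r^1\partial_tQ\,dr+\beta Q .
\]
By~\eqref{eq:Qbounds}, the pair $(\zeta,\alpha\widehat W)$ then satisfies the two equations in~\eqref{eq:pair} with remainders such that
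\begin{equation}
\|\hat F\|_2+\|\hat G\|_1\lesssim\eps\|M\|_1+\|P\|\,\Cc .
\label{eq:hatbounds}
\end{equation}

\section{Regularity at the origin}
\label{sec:origin}

Let $\mathsf S^j$, $\mathsf V^j$ and $\mathsf T^j$ be the spaces of scalars $u(r)$, vectors $V(r)x^i/r$ and tensors $T(r)(3x^ix^k/r^2-\delta^{ik})/2$ whose Cartesian components are in $H^j$ on the unit ball. The divergences are $\dv V=V'+2V/r$ and $\dv T=T'+3T/r$. We use the following standard facts.

\emph{(a) For $0\le j\le3$, the map $u\mapsto ru$ is an isomorphism of $\mathsf S^j$ onto the odd functions in $H^j(I)$.} It is enough to compare the norms of smooth functions. The case $j=0$ is immediate, and $j=1$ follows from
\[
\int_0^1[(ru)']^2dr=\int_0^1r^2u'^2dr+u(1)^2 .
\]
For $j=2,3$ one uses $(ru)''=r\nabla^2u$ and elliptic regularity for the Dirichlet problem, applied to $u-u(1)$.

\emph{(b) For $j\ge1$, the divergence is an isomorphism $\mathsf V^j\to\mathsf S^{j-1}$ and $\mathsf T^j\to\mathsf V^{j-1}$.} It is injective because $r^{-2}$ and $r^{-3}$ are not square integrable on the ball. If $\nabla^2\psi=u$ and $\psi(1)=0$, then $\nabla\psi$ has divergence $u$, and the traceless part of $\frac32\nabla\nabla\psi$ has divergence $\nabla u$. Since every radial vector is a gradient, elliptic regularity gives surjectivity.

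\emph{(c) For $j\ge1$, the maps $V\mapsto V/r$ and $V\mapsto V'$ are bounded from $\mathsf V^j$ to $\mathsf S^{j-1}$, and the maps $T\mapsto T/r$ and $T\mapsto T'$ are bounded from $\mathsf T^j$ to $\mathsf V^{j-1}$. In particular $\mathsf T^j\subset\mathsf S^j$.} This follows from
\begin{equation}
\frac Vr=\int_0^1s^2(\dv V)(sr)\,ds,\qquad \frac Tr=\int_0^1s^3(\dv T)(sr)\,ds ,
\end{equation}
because dilation by $s\le1$ has norm at most $s^{-3/2}$ on $H^j$.

\emph{(d) For $1\le j\le3$, both $\mathsf S^j$ and $\mathsf V^j$ embed in $H^{j-1}(I)$.} For vectors, write $V=r(V/r)$ and use (a) and (c). For scalars, write $u(r)=\int_0^1h(sr)\,ds$ with $h=(ru)'$, and note that dilation has norm at most $s^{-1/2}$ in one dimension.

\end{document}
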